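# A Short Proof that Extended Justified Representation Can Be Achieved in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study committee elections with approval ballots. Aziz and Huang showed in 2017 that a committee satisfying extended justified representation (EJR) can be found in polynomial time. We reprove this theorem by a single induction. Our algorithm fills the seats one at a time, always maximizing the same integer-valued score. The proof needs no swaps, no payment scheme, no bound on the number of selected candidates, and no completion step.

## 1. Introduction

In an approval-based committee election, $n$ voters each approve some of $m$ candidates, and $k$ candidates must be elected. Aziz et al. [1] introduced two standards of fairness for this setting, *justified representation* (JR) and the stronger *extended justified representation* (EJR). They showed that a greedy covering algorithm, GreedyAV, achieves JR. They also showed that Proportional Approval Voting (PAV), which is NP-hard to compute, achieves EJR. Whether EJR can be achieved in polynomial time was left open.

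Aziz and Huang [3] answered this question by local search on the PAV score. Solutions were also given at about the same time by Skowron et al. [12] and by Sánchez-Fernández et al. [11]; see also the joint paper [2]. The Method of Equal Shares of Peters and Skowron [10] later gave a solution based on voter budgets. Polynomial-time rules are now known even for the stronger axiom of full justified representation [7].

The simplest proof we know is that of Brill and Peters [5, Proposition 7], who use the *Greedy Justified Candidate Rule* (GJCR). For $\ell=k,\dots,1$, this rule keeps adding candidates approved by at least $\ell n/k$ voters who have fewer than $\ell$ representatives. Any seats left over are then filled arbitrarily. EJR follows from the stopping condition, and the work lies in showing that the rule never selects more than $k$ candidates. For this, one gives the voters budgets, splits the price of each selected candidate among a group of supporters, and bounds each voter's payments over the whole run.

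**Contributions.** We give a new algorithm, GreedyLevel, and with it a simpler proof of the theorem of Aziz and Huang.

> **Theorem.** For every approval profile and every $k\le m$, a committee of size $k$ that satisfies EJR can be computed in polynomial time, namely with $O(nmk^2)$ operations.

The bound in [3] is $O(n^2mk^4\ln k)$. GreedyLevel runs for exactly $k$ rounds and adds one candidate per round, so neither its termination nor the size of its output needs an argument. EJR follows from one invariant of the current set. The proof uses no earlier result.

Several ingredients are borrowed. The shape of the argument comes from the proof in [1] that GreedyAV satisfies JR. Serving the highest demand first, and counting a voter with demand $\ell$ at rate $1/ℓ$, are ideas from GJCR and its analysis [5]. The function $f_\ell$ below is a rescaling of the standard multi-coverage objective [4]. To our knowledge, the new parts are the score that combines these functions, the resulting rule, and its analysis.

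## 2. Approval Ballots and the Representation Axiom

Let $N=\{1,\dots,n\}$ be the voters, where $n\ge1$, and let $C$ be a set of $m$ candidates. Voter $i$ approves the set $A_i\subseteq C$. We are given an integer $k$ with $1\le k\le m$, and a *committee* is a set of exactly $k$ candidates.

**Definition 1 (EJR [1]).** A committee $W$ *violates EJR* if there are $\ell\in\{1,\dots,k\}$ and $X\subseteq N$ such that

$$|X|\ge \ell\,\frac nk,\qquad \Big|\bigcap_{i\in X}A_i\Big|\ge\ell,\qquad\text{and}\qquad |W\cap A_i|<\ell\ \text{ for all } i\in X.$$

Otherwise $W$ *satisfies EJR*. JR is the same requirement for $\ell=1$ only.

## 3. Coverage and Levels

For $S\subseteq C$ and $\ell\in\{1,\dots,k\}$, let

$$f_\ell(S)=\sum_{i\in N}\min\Big\{1,\ \frac{|S\cap A_i|}{\ell}\Big\}.$$

This measures progress towards giving *every* voter $\ell$ representatives, a goal that is reached exactly when $f_\ell(S)=n$. To reach it with $k$ seats, we must gain $n/k$ per seat on average. The level of $S$ is the most ambitious goal for which $S$ has kept this pace.

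**Definition 2 (Level).** The *level* of $S$ is the largest $\ell\in\{1,\dots,k\}$ with $f_\ell(S)\ge |S|\,n/k$, or $0$ if there is no such $\ell$.

Since $f_1(S)\ge f_2(S)\ge\dots\ge f_k(S)$, for each $\ell\in\{1,\dots,k\}$ we have

$$\operatorname{level}(S)\ge\ell\quad\Longleftrightarrow\quad f_\ell(S)\ge |S|\,\frac nk. \tag{1}$$

## 4. GreedyLevel

> **Algorithm 1 (GreedyLevel).** Start with $S=\emptyset$. Repeat $k$ times: add to $S$ a candidate $c\in C\setminus S$ that maximizes $\operatorname{level}(S\cup\{c\})$, breaking ties arbitrarily. Return $S$.

**Proposition 1.** *The committee returned by GreedyLevel satisfies EJR.*

*Proof.* Suppose that the output $W$ violates EJR, as witnessed by $\ell$ and $X$. The voters in $X$ have $\ell$ approved candidates in common, but each approves fewer than $\ell$ members of $W$. So they all approve some $c\notin W$.

We claim that the current set always has level at least $\ell$. The empty set has level $k$. Suppose that a round starts from a set $S\subseteq W$ of level at least $\ell$. Then $c$ is available, and adding it would raise the term of each voter in $X$ by $1/\ell$ and lower no term. By (1),

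$$f_\ell(S\cup\{c\})\ \ge\ f_\ell(S)+\frac{|X|}{\ell}\ \ge\ \big(|S|+1\big)\frac nk .$$

Thus $S\cup\{c\}$ has level at least $\ell$, and hence so does the set that the algorithm chooses. This proves the claim.

Applying (1) to $W$ now gives $f_\ell(W)\ge n$. This is impossible, because each of its $n$ terms is at most $1$, and the terms of the voters in $X$ are less than $1$. $\square$

**Proposition 2.** *GreedyLevel uses $O(nmk^2)$ operations.*

*Proof.* Maintain the numbers $|S\cap A_i|$. Each of the $k$ rounds tests the inequality in (1) for at most $m$ sets and $k$ values of $\ell$. After multiplication by $k\ell$, each test takes $O(n)$ operations on integers of size at most $nk^2$. $\square$

Propositions 1 and 2 prove the theorem.

## 5. Discussion

Table 1 compares the proof with the main earlier ones.

| Algorithm | Why it stops in time with at most $k$ candidates | Why EJR holds | Completion step |
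|---|---|---|---|
| PAV local search [2, 3, 12] | bounded score and a minimum gain per swap | averaging over swaps | no |
| Equal Shares [10] | budgets built into the rule | analysis of prices and remaining budgets | yes |
| GJCR [5] | auxiliary payment scheme | stopping condition | yes |
| GreedyLevel | it runs for $k$ rounds | one induction | no |

*Table 1: The ingredients of polynomial-time proofs for EJR.*

**Comparison with GJCR.** The proof for GJCR is already short, and the counting behind it is related to ours. The inequality $f_\ell\ge f_{\ell+1}$ does the job of its descending loop over $\ell$. What we remove is the whole feasibility argument, with its budgets, its prices and its record of who paid for whom. Our invariant refers only to the current set and one fixed $\ell$, and the algorithm never looks for a violating group.

The two rules are different. Take $n=9$ and $k=3$, and let candidates $a,b,c,d$ have the supporter sets $\{1,\dots,5\}$, $\{6,7,8\}$, $\{6,9\}$ and $\{7,8\}$, respectively. GJCR always elects $b$. GreedyLevel may elect $a,c,d$ in that order, since level $1$ is the best available in every round and each of these choices attains it.

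**A stronger guarantee.** The proof of Proposition 1 uses the $\ell$ common candidates only to find one that is unelected. It therefore shows that no unelected candidate is approved by $\ell n/k$ or more voters who each have fewer than $\ell$ representatives. This is the axiom EJR+ of [5], so nothing is lost relative to the guarantee proved there for GJCR.

The same holds for the Droop version of EJR+ studied by Casey and Elkind [6], where $|X|>\ell n/(k+1)$, if $n/k$ is replaced by $n/(k+1)$ in Definition 2. The induction then gives $f_\ell(W)\ge kn/(k+1)$, and so $f_\ell(W\cup\{c\})>n$, which is impossible.

**The original algorithm.** The algorithm MaxSwapPAV of [3] performs a best swap as long as this raises the score $\sum_{i\in N}\sum_{j=1}^{|W\cap A_i|}1/j$ by at least $1/(2k^3)$. Our proof does not use it. For completeness, we note that its guarantee also has a short direct proof, by the known device of adding a candidate before removing one (compare the analysis of PAV in [8] and of local search in [12]).

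Let $W$ violate EJR, with $\ell$, $X$ and $c$ as in Proposition 1, and put $W^+=W\cup\{c\}$. Adding $c$ gains at least $|X|/\ell\ge n/k$. Removing $w$ from $W^+$ loses $\sum_{i:\,w\in A_i}1/|W^+\cap A_i|$. Each voter contributes at most $1$ in total to these $k+1$ losses, so some $w$ loses at most $n/(k+1)$. In particular $w\ne c$. Swapping $w$ for $c$ gains at least $n/(k(k+1))\ge1/(2k^3)$, so MaxSwapPAV can stop only at an EJR committee. The score lies between $0$ and $n(1+\ln k)$. Hence there are at most $2nk^3(1+\ln k)$ swaps, and each is found with $O(nmk)$ operations.

Aziz and Huang contrasted their use of swaps with sequential PAV, which fails even JR [1]. GreedyLevel shows that sequentially maximizing a single score of the voters' utilities does suffice for EJR, once that score is the level. For other greedy rules that scan for underrepresented groups, and their further axiomatic properties, see [9].
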